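\documentclass[acmsmall,screen,nonacm]{acmart}
\setcopyright{none}
\usepackage{enumitem}

\theoremstyle{acmplain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{acmdefinition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sk}{\mathbb{S}}
\newcommand{\Gsem}{G_{\mathrm{sem}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\need}{need}

\title{Complete Symmetry Breaking for Dependency Quantified Boolean Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

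\begin{abstract}
A symmetry breaker is complete if it keeps exactly one candidate solution from every orbit. For SAT, an efficient general construction would put graph isomorphism in $\coNP$. We determine when complete symmetry breaking is possible for dependency quantified Boolean formulas (DQBF), allowing auxiliary variables. For syntactic symmetries it is always possible. A polynomial-time algorithm adds to any DQBF a complete breaker for its entire group of generalised symmetries, even though this group may be doubly exponential and is not part of the input. For the associated semantic symmetry groups we prove a dichotomy. If the dependency sets form a chain, complete breakers can again be computed in polynomial time. With two incomparable dependency sets, there are groups for which every breaker of polynomial size leaves doubly exponentially many interpretations in some orbit, unless $\coNP$ has nondeterministic circuits of quasi-polynomial size. Finally, Seip, Hofstadler, Kauers and Seidl asked for a syntactic characterisation of the local lex-leader predicates that are symmetry breakers. We show that recognising these predicates is $\NEXP$-hard.
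\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Symmetry breaking} adds constraints to a formula so that a solver need not visit equivalent candidate solutions more than once. The ideal is a \emph{complete} breaker of small size, which leaves a single representative of each orbit. Whether this ideal can be reached has been a central question since Crawford, Ginsberg, Luks and Roy~\cite{CGLR96} introduced symmetry-breaking predicates for SAT. Selecting the lexicographically least representative is $\NP$-hard, even for restricted groups~\cite{CGLR96,LR04}. Anders, Brenner and Rattan~\cite{ABR24} found an obstacle that applies to every choice of representatives: a polynomial-time construction of complete breakers, with or without auxiliary variables, would put graph isomorphism in $\coNP$. They also observed that Babai's canonical forms~\cite{Bab19} give complete breakers of quasi-polynomial size. In practice, compact breakers are partial; see~\cite{CJS26} for recent work on graphs.

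For \emph{quantified Boolean formulas} (QBF) the candidate solutions are tuples of Skolem functions, so there are doubly exponentially many of them. Symmetry breaking in this setting goes back to~\cite{AMS04}. Kauers and Seidl~\cite{KS18} gave it a group-theoretical foundation, in which a symmetry may replace variables by formulas. They distinguish a \emph{syntactic} group, whose elements are applied to a solution as a whole, from its associated \emph{semantic} group, which may apply different symmetries on different branches.

Seip, Hofstadler, Kauers and Seidl~\cite{SHKS} extended this theory to \emph{dependency quantified Boolean formulas} (DQBF), where each existential variable has its own set of universal variables to depend on. The truth problem for DQBF is $\NEXP$-complete~\cite{PRA01}, and succinct combinatorial problems have natural and highly symmetric encodings in it~\cite{CHLT22}. The general construction of~\cite{SHKS} is a local lex-leader predicate, whose soundness is proved under a condition called lex-permissibility. On succinct encodings it can leave nearly all symmetry intact. The authors therefore design further predicates by hand, for sorting and for rooting. They leave open how to obtain such predicates automatically, and exactly which local lex-leader predicates are sound.

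\paragraph{Motivation and outline.} We ask how much of the symmetry of a DQBF can be removed by \emph{any} predicate of polynomial size. As in~\cite{ABR24}, predicates may use auxiliary variables. The answer depends on whether the orbits are syntactic or semantic and, in the semantic case, on the shape of the dependencies. After the preliminaries in Section~\ref{sec:prelim}, we proceed as follows.

\begin{enumerate}[label=(\roman*)]
\item In Section~\ref{sec:orbits} we describe the semantic orbits exactly (Theorem~\ref{thm:profile}). We also show, unconditionally, that compact complete breakers cannot in general be written as QBFs, even when the given formula is a QBF (Proposition~\ref{prop:qbf}).
\item In Section~\ref{sec:syn} we prove that every DQBF has a complete breaker for its syntactic symmetries that is computable in polynomial time (Theorem~\ref{thm:syn}). No permissibility condition is needed, and the symmetries need not be detected beforehand.
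\item In Section~\ref{sec:sem} we treat completeness with respect to semantic orbits, which is the notion defined in~\cite{SHKS}. It can be achieved in polynomial time when the dependency sets form a chain. For every other pattern of dependencies, doubly exponential redundancy is unavoidable, unless $\coNP$ has nondeterministic circuits of quasi-polynomial size (Theorem~\ref{thm:dichotomy}).
\item In Section~\ref{sec:lex} we show that deciding whether a local lex-leader predicate is a symmetry breaker is $\NEXP$-hard (Theorem~\ref{thm:lex}). Hence the characterisation asked for in~\cite{SHKS} cannot be checkable in $\NP$ or in $\coNP$.
\end{enumerate}

Several ingredients come from earlier work. The use of Babai's algorithm for symmetry breaking is due to~\cite{ABR24}. What we add in (ii) is that the full generalised symmetry group is the automorphism group of a structure of exponential size, and that quasi-polynomial time on such a structure fits into a DQBF of polynomial size. The encoding of computations by two synchronised Skolem functions follows the standard proofs of $\NEXP$-hardness~\cite{PRA01,CHLT22}. The lower bound in (iii) uses Gottlob's construction for minimal constraint networks~\cite{Got12}. Its last step extends the theorem that $\NP$ witnesses cannot be made unique unless the polynomial hierarchy collapses~\cite{HNOS96}, by a minimax argument in the spirit of~\cite{Dru15}.

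Our results concern existence and complexity. The predicates we construct simulate algorithms, and we do not claim that current solvers profit from them.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\A(V)$ for the set of assignments to a set of variables $V$. \emph{Quasi-polynomial} in $N$ means $\exp((\log N)^{O(1)})$.

\subsection{Groups and Canonical Forms}

A group $G\leq\Sym(\Omega)$ acts on the strings $\{0,1\}^\Omega$ by permuting positions. We use the following two algorithms as black boxes.

\begin{thm}[Babai~\cite{Bab16,Bab19}]\label{thm:babai}
The following tasks can be solved deterministically in time quasi-polynomial in the input length.
\begin{enumerate}[label=(\roman*)]
\item Given a graph with coloured vertices and edges, compute generators of its automorphism group.
\item Given generators of $G\leq\Sym(\Omega)$ and a string $\chi\in\{0,1\}^\Omega$, compute a string $\can(\chi)$ in the $G$-orbit of $\chi$ which, for fixed generators, depends only on that orbit.
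\end{enumerate}
\end{thm}

\subsection{Dependency Quantified Boolean Formulas}

\paragraph{Syntax.} A DQBF $\Phi=P.\varphi$ consists of a \emph{prefix}
\[
P=\forall X\,\exists y_1(D_1)\cdots\exists y_k(D_k),\qquad D_j\subseteq X,
\]
and a \emph{matrix} $\varphi$ over $X\cup Y$, where $Y=\{y_1,\dots,y_k\}$. The prefix is \emph{linear} if the dependency sets $D_j$ form a chain under inclusion. Linear prefixes are those of QBFs. Matrices are given by circuits, and the \emph{size} of a DQBF is the length of its encoding. A matrix can be put into CNF by introducing gate variables that depend on all of $X$. Their Skolem functions are uniquely determined, so this conversion affects none of our results.

\paragraph{Semantics.} An \emph{interpretation} is a tuple $s$ of Skolem functions $s_j\colon\A(D_j)\to\{0,1\}$, and $\Sk(P)$ is the set of all interpretations. Every $\sigma\in\A(X)$ is extended by $s$ to an assignment $\sigma_s$ of $X\cup Y$. We call the elements of $\Omega:=\A(X\cup Y)$ \emph{plays}, and put
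\[
\Pl(s):=\{\sigma_s\mid\sigma\in\A(X)\}.
\]
An interpretation $s$ is a \emph{model} if every play in $\Pl(s)$ satisfies $\varphi$, and $\Phi$ is \emph{true} if it has a model. The \emph{table} of $s$ lists the bits $\sigma_s(y_j)$ in the lexicographic order of the pairs $(\sigma,j)$.

\subsection{Symmetries}

We recall the framework of~\cite{SHKS}. Let $\B(V)$ be the algebra of Boolean formulas over $V$ modulo equivalence, and let $\supp(\psi)$ be the set of variables on which $\psi$ really depends. An automorphism $g$ of $\B(X\cup Y)$ is an invertible substitution. It induces a permutation $\hat g$ of $\Omega$, where $\hat g(\alpha)(v)$ is the value of $g(v)$ under $\alpha$. Every permutation of $\Omega$ arises from exactly one automorphism. We specify $g$ by circuits for the formulas $g(v)$, and we do not mention variables that are fixed. To \emph{flip} $v$ is to substitute $\neg v$ for it.

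\begin{defi}[Syntactic symmetry]\label{def:syn}
An automorphism $g$ is \emph{prefix-admissible} for $P$ if
\begin{enumerate}[label=(\roman*)]
\item $g(x)\in\B(X)$ for all $x\in X$ and $g(y)\in\B(Y)$ for all $y\in Y$;
\item $g^{-1}(x)\in\B(D_j)$ whenever $y_\ell\in\supp(g(y_j))$ and $x\in D_\ell$.
\end{enumerate}
If moreover $g(\varphi)=\varphi$, then $g$ is a \emph{syntactic symmetry} of $P.\varphi$.
\end{defi}

\begin{prop}[\cite{SHKS}]\label{prop:adm}
An automorphism $g$ satisfying (i) is prefix-admissible if and only if, for every $s\in\Sk(P)$, the set $\hat g(\Pl(s))$ equals $\Pl(t)$ for some $t\in\Sk(P)$.
\end{prop}

We write $g(s)$ for this $t$. A group $G$ of syntactic symmetries thus permutes both $\Omega$ and $\Sk(P)$. Its orbits on $\Sk(P)$ are the \emph{syntactic orbits}. Note that every group of prefix-admissible automorphisms consists of syntactic symmetries of $P.\top$.

\begin{defi}[Associated semantic symmetry group]\label{def:sem}
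The group $\Gsem$ consists of the permutations $f$ of $\Sk(P)$ with the following property: for all $s\in\Sk(P)$ and $\sigma\in\A(X)$ there is $g\in G$ with $\hat g(\sigma_s)\in\Pl(f(s))$. Its orbits are the \emph{semantic orbits}.
\end{defi}

Every semantic orbit is a union of syntactic orbits, and it contains either only models or no models~\cite{SHKS}.

\section{Orbits and Symmetry Breakers}\label{sec:orbits}

In this section we express both kinds of symmetry in terms of plays. We then define the predicates that we use to break them.

\subsection{Syntactic and Semantic Orbits}

Two plays are \emph{compatible} if, for every $j$, they agree on $y_j$ whenever they agree on $D_j$. The \emph{play structure} of $\Phi$ has universe $\Omega$, the unary relation ``satisfies $\varphi$'', and the three binary relations ``agree on $X$'', ``agree on $Y$'' and ``compatible''. We view it as a complete graph with coloured vertices and edges.

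\begin{lemma}\label{lem:structure}
The automorphisms of the play structure are exactly the maps $\hat g$, where $g$ is a syntactic symmetry of $\Phi$.
\end{lemma}

\begin{proof}
A permutation $\hat g$ preserves the first two binary relations if and only if it is the product of a permutation of $\A(X)$ and a permutation of $\A(Y)$. This is condition (i) of Definition~\ref{def:syn}.

Distinct compatible plays differ on $X$. Hence the sets of $2^{|X|}$ pairwise compatible plays are exactly the sets $\Pl(s)$. Any two compatible plays lie in such a set, because they define partial Skolem functions that can be completed arbitrarily. So $\hat g$ preserves compatibility if and only if it permutes the sets $\Pl(s)$. Given (i), this is prefix-admissibility by Proposition~\ref{prop:adm}. Finally, $\hat g$ preserves the unary relation if and only if $g(\varphi)=\varphi$.
\end{proof}

The \emph{profile} $R(s)$ of an interpretation $s$ is the set of those $G$-orbits on $\Omega$ that meet $\Pl(s)$.

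\begin{thm}[Semantic orbits]\label{thm:profile}
Two interpretations lie in the same semantic orbit if and only if they have the same profile.
\end{thm}

\begin{proof}
Definition~\ref{def:sem} says precisely that a permutation $f$ belongs to $\Gsem$ if and only if $R(s)\subseteq R(f(s))$ for all $s$. Such an $f$ has some finite order $e$, so
\[
R(s)\subseteq R(f(s))\subseteq\dots\subseteq R(f^e(s))=R(s).
\]
Hence $f$ preserves profiles. Conversely, if $s\neq t$ and $R(s)=R(t)$, then the transposition of $s$ and $t$ preserves all profiles and therefore belongs to $\Gsem$.
\end{proof}

\subsection{Symmetry Breakers}

\begin{defi}[Symmetry breaker]\label{def:breaker}
A \emph{predicate} for $P$ is a DQBF $\Psi=P^+.\psi$ whose prefix contains the variables of $P$, with unchanged quantifiers and dependency sets, and possibly further universal and existential variables. It \emph{retains} $s\in\Sk(P)$ if $s$ extends to a model of $\Psi$. It is \emph{parsimonious} if this extension is always unique.

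The predicate is a \emph{symmetry breaker} for a group acting on $\Sk(P)$ if it retains at least one element of every orbit. Its \emph{redundancy} is the largest number of retained elements in one orbit. A breaker of redundancy $1$ is \emph{complete}.
\end{defi}

For $P^+=P$ these are the conjunctive symmetry breakers of~\cite{SHKS}. The models of $P^+.(\varphi\wedge\psi)$ restrict exactly to the retained models of $P.\varphi$. Adding a breaker for $G$ or for $\Gsem$ therefore preserves truth.

Whether a predicate of size $\ell$ retains $s$ can be verified nondeterministically in time $2^{O(\ell)}$, by guessing the tables of the new variables and evaluating $\psi$ on every universal assignment. The next lemma is a converse.

\begin{lemma}[Compilation]\label{lem:compile}
Let $M$ be a deterministic Turing machine whose input is a word $u$ specifying a prefix $P$, followed by the table of some $s\in\Sk(P)$. Suppose that $M$ halts within $2^{|u|^{O(1)}}$ steps. Then one can compute from $u$, in polynomial time, a parsimonious predicate that retains exactly those $s$ which $M$ accepts.
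\end{lemma}

\begin{proof}
We may assume that $M$ has one tape, starts on the first symbol of $u$, and repeats its final configuration. Choose $T=2^p$, with $p$ polynomial in $|u|$, such that $M$ halts in fewer than $T$ steps and its computation fits into $T$ cells arranged in a cycle. The \emph{content} of a cell is its symbol, together with the state if the head is there. The next content of a cell is a fixed function $\delta$ of the present contents of this cell and its two neighbours.

Introduce universal tuples $A=(t,i)$ and $A'=(t',i')$ of $2p$ bits each, encoding a time and a cell. Introduce existential tuples $W(A)$ and $W'(A')$ of constant length, each encoding three contents, $W=(W_{-1},W_0,W_1)$. Let $\psi$ be the conjunction of the following conditions.
\begin{enumerate}[label=(\arabic*)]
\item If $A=A'$, then $W=W'$.
\item If $t'=t$ and $i'\equiv i+1\pmod T$, then $(W_0,W_1)=(W'_{-1},W'_0)$.
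\item If $t'=t+1$ and $i'=i$, then $W'_0=\delta(W)$.
\item If $t=0$ and cell $i$ lies outside the table, then $W_0$ is the initial content of cell $i$.
\item For each $j\in[k]$: if $t=0$ and $i$ is the cell of the table entry $(X,j)$, then $W_0$ is the bit $y_j$.
\item If $t=T-1$, then $W_0$ does not carry the rejecting state.
\end{enumerate}
Circuits for these conditions can be constructed in polynomial time.

Fix $s$ and an extension satisfying (1)--(5). By (1), $W$ and $W'$ are the same function. Write $w(t,i)$ for its middle component. By (2), $W(t,i)=(w(t,i-1),w(t,i),w(t,i+1))$. Every table entry is addressed by some value of $X$ and some $j$, so (4) and (5) force $w(0,\cdot)$ to be the initial configuration. By (3) and induction, $w(t,\cdot)$ is the configuration at time $t$. Conversely, the actual computation satisfies (1)--(5). So there is exactly one such extension, and it satisfies (6) if and only if $M$ accepts.
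\end{proof}

The predicate of Lemma~\ref{lem:compile} has incomparable dependency sets even if $P$ is linear. This cannot be avoided.

\begin{prop}[Limits of linear predicates]\label{prop:qbf}
Let $X=\{x_1,\dots,x_n\}$ and $P=\forall X\,\exists y_0(\{x_1\})\,\exists y(X)$, and let $G$ be generated by the flip of $x_1$. Put $N=2^{n-1}$. Let $\Psi$ be a symmetry breaker for $\Gsem$ that has a linear prefix and $m$ new variables. Then its redundancy is at least $4^{-m}(4/3)^N$. If $m<N$, then $\Psi$ also retains two elements of one syntactic orbit.
\end{prop}

\begin{proof}
For functions $u,v\colon\{0,1\}^{n-1}\to\{0,1\}$, let $s_{u,v}$ set $y_0=0$, and set $y=u(x_2,\dots,x_n)$ if $x_1=0$ and $y=v(x_2,\dots,x_n)$ otherwise. The profile of $s_{u,v}$ records the set $\{u(z),v(z)\}$ for each argument $z$. So these interpretations have at most $3^N$ profiles, and no other interpretation has the same profile as $s_{u,u}$. Hence each $s_{u,u}$ extends to a model of $\Psi$. Fix one such model for each $u$.

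There is a set $\mathcal U$ of at least $2^{N-m}$ functions whose models agree on all variables with empty dependency set. Every other existential variable depends on $x_1$, because its dependency set is comparable with $\{x_1\}$. For $u,v\in\mathcal U$ we may therefore follow the model of $u$ when $x_1=0$ and the model of $v$ when $x_1=1$. This gives a model of $\Psi$ extending $s_{u,v}$. Thus at least $4^{N-m}$ retained interpretations lie in at most $3^N$ semantic orbits. If $m<N$, choose $u\neq v$ in $\mathcal U$. The flip exchanges the retained interpretations $s_{u,v}$ and $s_{v,u}$.
\end{proof}

A breaker for $G$ is also a breaker for $\Gsem$. So for this QBF, a complete breaker of either kind needs exponentially many new variables if it is to remain a QBF. Without new variables, none exists.

\section{Complete Syntactic Symmetry Breaking}\label{sec:syn}

The syntactic orbits can be doubly exponentially large, so a predicate cannot compare an interpretation with all of its images. It can, however, afford to run a canonisation algorithm on the plays.

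\subsection{The Construction}

\begin{thm}[Complete syntactic symmetry breaker]\label{thm:syn}
Given a DQBF $\Phi$, one can compute in polynomial time a parsimonious complete symmetry breaker for the group of all syntactic symmetries of $\Phi$. Given in addition a list of syntactic symmetries, one can do the same for the group they generate.
\end{thm}

\begin{proof}
Let $u$ be the input and $G$ the group in question. We have $|\Omega|\leq 2^{|u|}$. Consider the following machine, which receives $u$ and the table of $s$.

It first computes generators for the action of $G$ on $\Omega$. If a list is given, it evaluates the circuits on all plays. Otherwise it builds the play structure and applies Theorem~\ref{thm:babai}(i), which is correct by Lemma~\ref{lem:structure}. These generators do not depend on $s$. It then forms the indicator string $\chi_s\in\{0,1\}^\Omega$ of $\Pl(s)$, and accepts if and only if $\can(\chi_s)=\chi_s$.

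By Proposition~\ref{prop:adm}, the $G$-orbit of $\chi_s$ consists of the strings $\chi_t$ with $t$ in the syntactic orbit of $s$. Exactly one string in this orbit is fixed by $\can$, and $t\mapsto\chi_t$ is injective. So the machine accepts exactly one element of each syntactic orbit. Its running time is quasi-polynomial in $2^{|u|}$, that is, $2^{|u|^{O(1)}}$. Now apply Lemma~\ref{lem:compile}.
\end{proof}

\begin{cor}\label{cor:count}
Every DQBF $\Phi$ can be transformed in polynomial time into a DQBF whose models are in bijection with the syntactic orbits of models of $\Phi$.
\end{cor}

\begin{proof}
Take $P^+.(\varphi\wedge\psi)$ for the predicate of Theorem~\ref{thm:syn}, which is complete and parsimonious.
\end{proof}

\begin{rem}
The proof works equally well if the relations ``agree on $X$'' and ``agree on $Y$'' are removed from the play structure. The resulting group contains all syntactic symmetries and still permutes the models. It may also contain maps that transform a Skolem function differently at different arguments. It is the analogue for DQBF of the constraint symmetry group of~\cite{CJJPS06}.
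\end{rem}

\begin{ex}[Succinct pigeonhole principle]
Put $N=2^n$. A synchronised interpretation of the pigeonhole formula of~\cite{SHKS} is a pair of a missing hole $h\in[N]$ and a function $c\colon[N]\to[N]$. Arbitrary permutations of the pigeons and of the holes are syntactic symmetries. Up to these, $(h,c)$ is determined by $|c^{-1}(h)|$ and the partition of $N$ formed by the sizes of the fibres of $c$. This gives $2^{O(\sqrt N)}$ orbits. The strongest predicate of~\cite{SHKS} fixes $h$ and requires $c$ to be sorted. It retains $\binom{2N-1}{N}$ pairs, so its redundancy is $2^{\Omega(2^n)}$. Theorem~\ref{thm:syn} achieves redundancy $1$ in size $n^{O(1)}$.
\end{ex}

\begin{ex}[Value precedence]
A function obeys \emph{value precedence} if its values first appear in the order $0,1,2,\dots$. It is left open in~\cite{SHKS} whether a predicate over two synchronised copies of the function can express this. Without further variables it cannot. Such a predicate constrains only pairs of entries. The function $(0,0,0,2,0,\dots,0)$ violates value precedence, although any two of its entries occur together in one of
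\[
(0,0,0,0,0,\dots,0),\qquad(0,1,0,2,0,\dots,0),\qquad(0,0,1,2,0,\dots,0),
\]
which all obey it. With auxiliary variables, Lemma~\ref{lem:compile} gives a predicate of polynomial size. The same holds for every canoniser computable in exponential time, including block sorting, minimal rotation and canonical orientation.
\end{ex}

\subsection{Tightness of the Construction}

Some substantial result on graph isomorphism is needed for Theorem~\ref{thm:syn}. Consider the prefix $\forall X\,\forall X'\,\exists y(X\cup X')$ with $|X|=|X'|=n$. Let $\Sym(\{0,1\}^n)$ act simultaneously on $X$ and $X'$. This group is generated by a transposition and by incrementation modulo $2^n$, both of which have small circuits. The interpretations are the directed graphs on $N=2^n$ vertices, and the syntactic orbits are their isomorphism classes.

Following~\cite{ABR24}, one can certify that two graphs are not isomorphic by relabelling them into two different retained graphs. Any proof of Theorem~\ref{thm:syn} therefore yields certificates of non-isomorphism that can be checked in time quasi-polynomial in $N$. A polynomial-time construction of complete breakers of size $O(n)$ for this family would put graph isomorphism in $\coNP$.

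\section{Complete Semantic Symmetry Breaking}\label{sec:sem}

By Theorem~\ref{thm:profile}, a complete breaker for $\Gsem$ must select one interpretation for each profile that occurs. We show that this is a simple counting problem for linear prefixes. For all other patterns of dependencies, it amounts to selecting witnesses for satisfiability.

\subsection{Linear Dependencies}

Let $P$ be linear, with distinct dependency sets $E_1\subsetneq\dots\subsetneq E_d$. Let $Y_i$ be the set of existential variables whose dependency set is contained in $E_i$. The \emph{game tree} has one level for each set $W$ in the chain
\begin{equation}\label{eq:chain}
\emptyset\ \subseteq\ E_1\ \subset\ E_1\cup Y_1\ \subset\ E_2\cup Y_1\ \subset\ \cdots\ \subset\ E_d\cup Y_d\ \subseteq\ X\cup Y.
\end{equation}
The nodes on that level are the assignments in $\A(W)$, and the parent of a node is its restriction. The inner levels are alternately \emph{universal} and \emph{existential}, starting with a universal root. The leaves are the plays. Interpretations correspond to the subtrees that contain the root, all children of each of their universal nodes, and exactly one child of each of their existential nodes.

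\begin{lemma}\label{lem:tree}
If $P$ is linear and $g$ is prefix-admissible, then $\hat g$ extends to a level-preserving automorphism of the game tree.
\end{lemma}

\begin{proof}
Suppose $y_\ell\in\supp(g(y_j))$. By condition (ii) of Definition~\ref{def:syn}, $g^{-1}$ embeds $\B(D_\ell)$ into $\B(D_j)$. So $|D_\ell|\leq|D_j|$, and linearity gives $D_\ell\subseteq D_j$. Hence $g$ maps $\B(Y_i)$ into itself, and by finiteness onto itself.

By surjectivity, there are $y_j\in Y_i$ and $y_\ell\in\supp(g(y_j))$ with $D_\ell=E_i$. Then $g^{-1}$ maps $\B(E_i)$ into $\B(D_j)\subseteq\B(E_i)$, so $g$ preserves $\B(E_i)$ as well. Consequently $g$ preserves $\B(W)$ for every $W$ in~\eqref{eq:chain}. Thus $\hat g$ induces permutations of the levels $\A(W)$ that commute with restriction.
\end{proof}

\begin{thm}[Complete semantic symmetry breaker]\label{thm:linear}
Given a DQBF with a linear prefix and generators of a group $G$ of syntactic symmetries, one can compute in polynomial time a parsimonious complete symmetry breaker for $\Gsem$. If $G$ is the group of all syntactic symmetries, the generators need not be given.
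\end{thm}

\begin{proof}
As in the proof of Theorem~\ref{thm:syn}, generators for the action of $G$ on $\Omega$ can be computed in exponential time. We show how to compute, in exponential time and from the profile $R=R(s)$ alone, an interpretation $t_R$ with profile $R$. A machine that accepts if and only if $s=t_{R(s)}$ then accepts exactly one element of each semantic orbit, by Theorem~\ref{thm:profile}. Lemma~\ref{lem:compile} completes the proof.

By Lemma~\ref{lem:tree}, the $G$-orbits on the nodes of the game tree form a tree themselves. If $\omega'$ is a child of $\omega$ in this tree, then every node in $\omega$ has the same number $m(\omega')\geq1$ of children in $\omega'$. Let $\bar R$ consist of the orbits in $R$ and their ancestors. An interpretation has profile $R$ if and only if its subtree meets exactly the orbits in $\bar R$. Since $R$ is the profile of $s$, all children of a universal orbit in $\bar R$ belong to $\bar R$.

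For $\omega\in\bar R$ define
\[
\need(\omega):=
\begin{cases}
1, & \text{if $\omega$ is a leaf},\\
\max_{\omega'}\lceil\need(\omega')/m(\omega')\rceil, & \text{if $\omega$ is universal},\\
\sum_{\omega'}\need(\omega'), & \text{if $\omega$ is existential},
\end{cases}
\]
where $\omega'$ ranges over the children of $\omega$ in $\bar R$. These are positive integers. Let $c(\omega)$ be the number of nodes of the subtree of $s$ that lie in $\omega$. We have $c(\omega')=m(\omega')c(\omega)$ if $\omega$ is universal, and $c(\omega)=\sum_{\omega'}c(\omega')$ if $\omega$ is existential. Induction from the leaves gives $c(\omega)\geq\need(\omega)$ for all $\omega\in\bar R$. In particular, the root has need $1$.

We now build the subtree of $t_R$ from the root downwards. We maintain that it has at least $\need(\omega)$ nodes in each $\omega\in\bar R$, and none in any other orbit. At a universal orbit we take all children of the selected nodes. This preserves the invariant by the definition of $\need$.

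At an existential orbit $\omega$, order the selected nodes lexicographically, and order the children of $\omega$ in $\bar R$ by their least elements. Allot $\need(\omega')$ consecutive nodes to each such child $\omega'$, and allot any remaining nodes to the first child. For each node, select its least child in the orbit to which it is allotted. This child exists because $m(\omega')\geq1$, and the invariant is again preserved.

The resulting subtree meets exactly the orbits in $\bar R$. It depends on $s$ only through $R$, and it is computed in time polynomial in the size of the game tree.
\end{proof}

\subsection{Incomparable Dependencies}

Consider the prefix
\[
P_n:=\forall Z,I,Z',I'\ \exists F(Z\cup I)\ \exists F'(Z'\cup I'),
\]
where $|I|=|I'|=n$, $|Z|=|Z'|=5n$ and $|F|=|F'|=4$. Let $G_n$ be generated by the $5n$ maps that flip a variable of $Z$ together with the corresponding variable of $Z'$. These maps are prefix-admissible. The orbit of a play $(z,i,z',i',a,a')$ is determined by the tuple
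\[
(z\oplus z',\,i,\,i',\,a,\,a'),
\]
and we identify it with this tuple. We regard twelve of the sixteen values of $F$ and $F'$ as the elements of $[12]$.

We shall encode a formula as a profile. Every interpretation with this profile must reveal a model of the formula, while the profile itself must be computable without knowing one. For this we use the following transformation, due to Gottlob~\cite{Got12}. Clauses may contain repeated literals.

Let $\vartheta$ be a CNF with four literals per clause. Make five copies of each variable. For each clause, and for each way of choosing three copies of each of its four literals, form the disjunction of the twelve chosen copies. Let $\vartheta^*$ be the conjunction of these clauses. It has $10^4$ clauses for each clause of $\vartheta$.

\begin{lemma}\label{lem:majority}
An assignment satisfies $\vartheta^*$ if and only if the majority values of the copies satisfy $\vartheta$. If $\vartheta$ is satisfiable, then any two literals of $\vartheta^*$ that are not complementary are both true in some model of $\vartheta^*$.
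\end{lemma}

\begin{proof}
A literal is false by majority if and only if some three of its copies are false. This gives the first claim. For the second, make the two literals true and set all other copies according to a model of $\vartheta$. At most two copies deviate from this model, so the majority values agree with it.
\end{proof}

Repeat clauses of $\vartheta^*$ until there are $m=2^n$ of them, and index them by $\{0,1\}^n$. Let $\ell(i,a)$ be the $a$-th literal of clause $i$. Define $R_\vartheta$ as the set of all tuples $(d,i,i',a,a')$ with $a,a'\in[12]$ that satisfy $d\neq0$ or both of the following conditions:
\begin{equation}\label{eq:allowed}
i=i'\ \text{implies}\ a=a',\qquad\qquad \ell(i,a)\neq\neg\ell(i',a').
\end{equation}

\begin{lemma}[Encoding formulas as profiles]\label{lem:encode}
The following statements hold for all sufficiently large $n$.
\begin{enumerate}[label=(\roman*)]
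\item From the table of any $t\in\Sk(P_n)$ with $R(t)=R_\vartheta$, a model of $\vartheta$ can be computed in polynomial time.
\item If $\vartheta$ is satisfiable, then $R(s)=R_\vartheta$ for some $s\in\Sk(P_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a map $f\colon\{0,1\}^n\to[12]$ a \emph{selection} if no two of the literals $\ell(i,f(i))$ are complementary.

(i) Consider the plays of $t$ with $z=z'=0$. The first condition in~\eqref{eq:allowed} gives $F(0,i)=F'(0,i)$ for all $i$. The second then shows that $i\mapsto F(0,i)$ is a selection. Make the selected literals true and set all remaining variables to $0$. This satisfies $\vartheta^*$, and the majority values satisfy $\vartheta$.

(ii) For each tuple $(i,i',a,a')$ satisfying~\eqref{eq:allowed}, Lemma~\ref{lem:majority} gives a model of $\vartheta^*$ in which $\ell(i,a)$ and $\ell(i',a')$ are true. Choosing a true literal in each remaining clause, we obtain a selection $f$ with $f(i)=a$ and $f(i')=a'$. Let $\mathcal L$ contain one such selection for each tuple, so $|\mathcal L|\leq144m^2$. Taking $(i',a')=(i,a)$ shows that for all $i$ and $a$, some $f\in\mathcal L$ has $f(i)=a$.

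For each of the $m^5$ values $z$, choose $f_z\in\mathcal L$ independently and uniformly. Define $s$ by $F(z,i)=F'(z,i)=f_z(i)$. Then $R(s)\subseteq R_\vartheta$.

Fix $(d,i,i',a,a')\in R_\vartheta$. This tuple lies in $R(s)$ as soon as $f_z(i)=a$ and $f_{z\oplus d}(i')=a'$ for some $z$. If $d=0$, each $z$ succeeds independently with probability at least $1/|\mathcal L|$. If $d\neq0$, take one $z$ from each of the $m^5/2$ disjoint pairs $\{z,z\oplus d\}$. These succeed independently with probability at least $1/|\mathcal L|^2$. In both cases the tuple is missed with probability at most $\exp(-m/(2\cdot144^2))$. There are at most $144m^7$ tuples, so for large $m$ some choice misses none.
\end{proof}

A breaker of small redundancy thus singles out a short list of models for each satisfiable formula. The next proof turns such lists into certificates of unsatisfiability.

\begin{thm}[Doubly exponential redundancy]\label{thm:hard}
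Suppose that for all large $n$ there is a symmetry breaker for $(G_n)_{\mathrm{sem}}$ of size $n^{O(1)}$ and redundancy at most $2^{2^{n/2}}$. Then the unsatisfiable $3$-CNFs are recognised by nondeterministic circuits of quasi-polynomial size.
\end{thm}

\begin{proof}
Fix a large $q$. It suffices to treat the set $\mathcal F$ of $3$-CNFs with $q$ clauses over $3q$ fixed variables. We have $|\mathcal F|\leq(6q)^{3q}$. Put $r=10^5q$.

\paragraph{Short lists.} Let $\boldsymbol\vartheta=(\vartheta_{j,c})_{j\in[r],\,c\in\{0,1\}}$ be an array of formulas from $\mathcal F$. Rename their variables apart, take new variables $b_1,\dots,b_r$, and form
\[
\vartheta:=\bigwedge_{j\in[r]}(b_j\vee\vartheta_{j,0})\wedge(\neg b_j\vee\vartheta_{j,1}),
\]
where each $b_j$-literal is added to every clause of the adjacent formula. Then $\vartheta$ has $2qr$ clauses of four literals each. So $\vartheta^*$ can be padded to $m=2^n\leq4\cdot10^4qr$ clauses. This gives $n=O(\log q)$ and $2^{n/2}\leq r-1$.

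For $t$ with $R(t)=R_\vartheta$, let $b(t)\in\{0,1\}^r$ be the values of $b_1,\dots,b_r$ in the model given by Lemma~\ref{lem:encode}(i). Define
\[
L(\boldsymbol\vartheta):=\{b(t)\mid R(t)=R_\vartheta\text{ and the breaker retains }t\}.
\]
This list has four properties.
\begin{enumerate}[label=(\alph*)]
\item $|L(\boldsymbol\vartheta)|\leq2^{r-1}$. Indeed, by Theorem~\ref{thm:profile} all the $t$ concerned lie in one semantic orbit.
\item If each pair $\vartheta_{j,0},\vartheta_{j,1}$ contains a satisfiable formula, then $L(\boldsymbol\vartheta)\neq\emptyset$. This follows from Lemma~\ref{lem:encode}(ii), since the breaker retains an element of every orbit.
\item If $b\in L(\boldsymbol\vartheta)$, then $\vartheta_{j,b_j}$ is satisfiable for all $j$.
\item The relation $b\in L(\boldsymbol\vartheta)$ has a nondeterministic circuit of size $2^{n^{O(1)}}$, which is quasi-polynomial in $q$. The circuit guesses $t$ and an extension of $t$. It checks that the extension is a model of the breaker, that $R(t)=R_\vartheta$, and that $b(t)=b$.
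\end{enumerate}

\paragraph{Tests.} For $u,v\in\mathcal F^r$ and $b\in\{0,1\}^r$, form the array with $\vartheta_{j,b_j}=v_j$ and $\vartheta_{j,1-b_j}=u_j$. Put $T(u,v,b)=1$ if $b\in L(\boldsymbol\vartheta)$, and $T(u,v,b)=0$ otherwise. A \emph{test} is a function $\tau\colon\mathcal F\to\{0,1\}$ obtained from $T$ by fixing all arguments except one $u_j$.

Let $\mu$ be any distribution on the satisfiable formulas of $\mathcal F$, and $\nu$ any distribution on the unsatisfiable ones. Draw independently $b$ uniformly, all $v_j$ from $\mu$, the formulas $u_1,\dots,u_h$ from $\nu$, and $u_{h+1},\dots,u_r$ from $\mu$. Let $p_h$ be the probability that $T(u,v,b)=1$.

For $h=r$, properties (b) and (c) give $L(\boldsymbol\vartheta)=\{b\}$, so $p_r=1$. For $h=0$, the array consists of independent samples from $\mu$ whatever $b$ is. It is therefore independent of $b$, and (a) gives $p_0\leq1/2$. Hence $p_h-p_{h-1}\geq1/(2r)$ for some $h$. By averaging over all arguments other than $u_h$, we find a test $\tau$ with
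\begin{equation}\label{eq:advantage}
\mathbb E_{\xi\sim\nu}\,\tau(\xi)-\mathbb E_{\eta\sim\mu}\,\tau(\eta)\ \geq\ \frac1{2r}.
\end{equation}

\paragraph{Combining the tests.} Consider the finite zero-sum game in which one player chooses a test $\tau$, the other chooses an unsatisfiable $\xi$ and a satisfiable $\eta$, and the payoff to the first is $\tau(\xi)-\tau(\eta)$. Against a mixed strategy of the second player, the expected payoff depends only on the two marginal distributions. So the value of the game is at least $1/(2r)$ by~\eqref{eq:advantage}. By the minimax theorem, there is a distribution on tests such that
\[
\mathbb E_\tau\,\tau(\xi)-\mathbb E_\tau\,\tau(\eta)\geq\frac1{2r}
\qquad\text{for all unsatisfiable $\xi$ and all satisfiable $\eta$.}
\]
By Hoeffding's inequality and a union bound over $\mathcal F$, some sample of $O(r^2q\log q)$ tests approximates all these expectations to within $1/(8r)$. Every unsatisfiable formula passes more tests of this sample than every satisfiable one. Hence there is a threshold $\lambda$ such that a formula in $\mathcal F$ is unsatisfiable if and only if it passes at least $\lambda$ of the sampled tests. A nondeterministic circuit can guess $\lambda$ of these tests and verify each of them using (d). Its size is quasi-polynomial in $q$.
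\end{proof}

\subsection{The Dichotomy}

A \emph{dependency pattern} is a family $\mathcal D$ of subsets of $[c]$, for some fixed $c$. A prefix \emph{has pattern} $\mathcal D$ if $X$ can be split into blocks $X_1,\dots,X_c$, possibly empty, such that every dependency set is of the form $\bigcup_{i\in A}X_i$ with $A\in\mathcal D$.

\begin{thm}[Dichotomy for semantic symmetry breaking]\label{thm:dichotomy}
Let $\mathcal D$ be a dependency pattern.
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal D$ is a chain, then a complete breaker for $\Gsem$ can be computed in polynomial time from any DQBF with pattern $\mathcal D$ and generators of any group $G$ of its syntactic symmetries.
\item Suppose that $\mathcal D$ is not a chain, and that $\coNP$ does not have nondeterministic circuits of quasi-polynomial size. Then there is a family of prefixes with pattern $\mathcal D$, with groups $G$ that only flip universal variables, for which every polynomial-size family of breakers for $\Gsem$ has redundancy $2^{2^{\Omega(N)}}$ infinitely often. Here $N$ is the number of variables of the prefix.
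\end{enumerate}
\end{thm}

\begin{proof}
In case (i) the prefix is linear, and Theorem~\ref{thm:linear} applies. In case (ii), choose incomparable $A,A'\in\mathcal D$, with $a\in A\setminus A'$ and $a'\in A'\setminus A$. Put $X_a=Z\cup I$ and $X_{a'}=Z'\cup I'$, and leave the other blocks empty. This shows that $P_n$ has pattern $\mathcal D$. It has $N=12n+8$ variables, so Theorem~\ref{thm:hard} gives the claim.
\end{proof}

\begin{rem}
An unconditional proof of (ii) would show that $\mathsf P\neq\NP$. If $\mathsf P=\NP$, then the least interpretation with a given profile can be computed in time polynomial in $|\Omega|$. Lemma~\ref{lem:compile} then gives complete semantic breakers for all prefixes.
\end{rem}

\section{Recognising Lex-leader Symmetry Breakers}\label{sec:lex}

Let $P$ be \emph{topologically ordered}, meaning that $D_i\subsetneq D_j$ implies $i<j$. For $j\in[k]$ and $g\in G$, the local lex-leader predicate of~\cite{SHKS} is
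\[
\psi_{j,g}:=\Bigl(\bigwedge_{x\in D_j}(x\leftrightarrow g(x))\wedge\bigwedge_{i<j}(y_i\leftrightarrow g(y_i))\Bigr)\to(y_j\to g(y_j)).
\]
It is shown there that lex-permissibility of $(j,g)$ is sufficient, but not necessary, for $P.\psi_{j,g}$ to be a symmetry breaker for $\Gsem$. The authors pose the problem of characterising the pairs with this property syntactically. Theorem~\ref{thm:profile} gives an exact semantic criterion: every profile that occurs must be the profile of a model of $P.\psi_{j,g}$. We now show that checking it is at least as hard as solving DQBF.

\begin{thm}[Hardness of recognition]\label{thm:lex}
Given a topologically ordered prefix $P$, generators of a group $G$ of prefix-admissible automorphisms, and a pair $(j,g)$ with $g\in G$, it is $\NEXP$-hard to decide whether $P.\psi_{j,g}$ is a symmetry breaker for $\Gsem$. This holds even if $g$ is an involution, every other generator flips a single variable, and $G$ fixes all universal variables.
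\end{thm}

\begin{proof}
We reduce from the truth problem for DQBF. Let $\Theta$ be a DQBF with universal variables $X$, existential variables $Y$ and matrix $\theta$. Extend its prefix by universal variables $a,b$ and by existential variables
\[
\bar x(\{x\})\ \ \text{for each }x\in X,\qquad w(X),\qquad y^*(\{a\}),\qquad u(\{b\}).
\]
List the variables of $Y$, the variables $\bar x$ and the variable $w$ by increasing size of their dependency sets, and then list $y^*$ and $u$. The resulting prefix $P$ is topologically ordered. Let $j$ be the position of $y^*$.

Let $\bar\theta$ be $\theta$ with each $x\in X$ replaced by $\bar x$. Define the involution $g$ by
\[
w\mapsto w\oplus\bar\theta,\qquad y^*\mapsto\neg y^*,\qquad u\mapsto\neg u.
\]
It is prefix-admissible, because it fixes the universal variables and every variable of $\bar\theta$ has its dependency set inside $X$. Let $G$ be generated by $g$ and the flips of the individual variables in $Y\cup\{w\}$. The only variable before $y^*$ that $g$ can move is $w$. Hence
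\[
\psi_{j,g}=\bigl(\neg\bar\theta\to\neg y^*\bigr)=\bar\theta\vee\neg y^*.
\]
Two plays lie in the same $G$-orbit if and only if they agree on all universal variables, on all $\bar x$, and on $y^*\oplus u$. By Theorem~\ref{thm:profile}, two interpretations are therefore in the same semantic orbit if and only if they give the same values to all $\bar x$ and to $y^*\oplus u$ under every universal assignment.

Suppose that $\Theta$ has a model $s^*$, and let $s\in\Sk(P)$. Obtain $t$ from $s$ by changing only the Skolem functions of $Y$. For $y\in Y$ with dependency set $D$, let $t$ evaluate the Skolem function of $y$ in $s^*$ on the values that $s$ gives to the variables $\bar x$ with $x\in D$. This respects the dependencies, since $\bar x$ depends only on $x$. Then $t$ is in the semantic orbit of $s$, and all its plays satisfy $\bar\theta$. So $P.\psi_{j,g}$ is a symmetry breaker.

Conversely, suppose that $P.\psi_{j,g}$ is a symmetry breaker. Take an interpretation with $\bar x=x$ for all $x\in X$, with $y^*=a$, and with $u=0$. Let $t$ be a retained element of its semantic orbit. Then $t$ also sets $\bar x=x$, and it satisfies $y^*(a)\oplus u(b)=a$ for all $a$ and $b$. So $y^*$ is not constant, and $y^*(a)=1$ for some value of $a$. For this value, $\psi_{j,g}$ forces $\bar\theta$ to hold under every assignment to $X$. The Skolem functions of $t$ for $Y$ thus form a model of $\Theta$.
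\end{proof}

\begin{cor}
The problem of Theorem~\ref{thm:lex} is neither in $\NP$ nor in $\coNP$.
\end{cor}

\begin{proof}
If it were in $\NP$, then $\NEXP\subseteq\NP$. If it were in $\coNP$, then $\NP\subseteq\NEXP\subseteq\coNP$, so $\NP=\coNP$ and again $\NEXP\subseteq\NP$. This contradicts the nondeterministic time hierarchy theorem~\cite{SFM78}.
\end{proof}

\section{Conclusion}

We determined when the symmetries of a DQBF can be broken completely in polynomial size. For syntactic symmetries this is always possible, for the full generalised symmetry group and without prior symmetry detection. The corresponding statement for SAT is blocked by graph isomorphism, and for QBF it is false. For semantic symmetries, complete breaking is possible when the dependencies are linear. Under a complexity assumption, any other pattern forces doubly exponential redundancy.

Incomparable dependency sets thus play two roles. They are necessary for expressing compact complete breakers, and they are also what makes semantic orbits hard to break.

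Two questions remain. The symmetry $g$ in Theorem~\ref{thm:lex} is a generalised one, so a simple criterion may still exist for groups that only permute literals. It would also be valuable to know, for specific succinct encodings, whether complete breakers exist whose auxiliary Skolem functions are simple enough for solvers to find.

\end{document}
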